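# Complete Quotients and the Nonstationary Ideal

Claude

*Autonomous unpublished manuscript*

Can the Boolean algebra $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ be complete without $\mathrm{NS}_\kappa$ being saturated? This is Sikorski's problem [Si] on complete quotients, specialized to the nonstationary ideal. We answer it in ZFC for all successor cardinals, and we also answer the question left open by Kanamori and Shelah [KS]. In what follows $\kappa$ is regular and uncountable, and ideals over $\kappa$ are proper and $\kappa$-complete and contain the bounded sets.

Smith and Tarski [ST] proved that a $\kappa^+$-saturated ideal over $\kappa$ has a complete quotient. The converse holds when $2^\kappa<2^{\kappa^+}$, by an observation of Solovay [So]. Kanamori and Shelah showed, starting from a Woodin cardinal, that the converse can fail. Their model satisfies CH, and their ideal is the restriction of $\mathrm{NS}_{\omega_1}$ to a stationary, co-stationary set. For the unrestricted ideal, the converse needs no cardinal arithmetic:

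**Theorem A.** *For a successor cardinal $\kappa$, the algebra $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ is complete iff $\mathrm{NS}_\kappa$ is $\kappa^+$-saturated.*

By work of Shelah and Gitik–Shelah (see [GS]), $\mathrm{NS}_\kappa$ is not $\kappa^+$-saturated for $\kappa>\omega_1$. So the algebra is incomplete at every successor above $\omega_1$. At $\omega_1$, its completeness is equiconsistent with a Woodin cardinal, since saturation is (Shelah [Sh1: XVI], Jensen–Steel [JS]). If there is a measurable cardinal, its completeness refutes CH, by Woodin [W: 3.17]. We shall also see that both CH and co-stationarity are unavoidable in the Kanamori–Shelah example.

For limit cardinals, Kanai [Ka] proved incompleteness under large cardinal hypotheses on $\kappa$, for example weak compactness. Our result here is partial, but assumes no largeness. Let $\mathfrak b_\kappa$ be the least size of a family of clubs in $\kappa$ such that no club is contained, modulo bounded sets, in all of them. Let $\mathfrak d_\kappa$ be the least size of a base for the club filter. These are the usual bounding and dominating numbers.

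**Theorem B.** *If $\kappa$ is weakly inaccessible and $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ is complete, then $2^{<\kappa}=\kappa$ and $\mathfrak b_\kappa<\mathfrak d_\kappa$.*

For arbitrary ideals, Kanamori and Shelah proved that a complete quotient over $\kappa\ge\omega_3$ yields an inner model with a measurable cardinal. They asked [KS: 1.7] whether an ideal with complete quotient over a successor cardinal must be precipitous, which would remove the bound $\omega_3$. The answer is negative, and their bound is sharp:

**Theorem C.** *Assume that $V=L$ and $\lambda$ is remarkable. Then in some set-generic extension CH holds, $2^{\omega_2}=\lambda$, and there is a normal ideal $I$ over $\omega_2$ with $\mathcal P(\omega_2)/I$ complete. This extension has no inner model with a measurable cardinal, and $I$ is not precipitous.*

Remarkable cardinals relativize to $L$ and are weaker in consistency strength than an $\omega$-Erdős cardinal (Schindler [Sc]).

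Section 1 shows that completeness without saturation, over a successor cardinal, implies a strong prediction principle. Section 2 refutes that principle for the club filter, by an argument adapted from Devlin–Shelah [DS], and proves Theorems A and B. Section 3 proves Theorem C and can be read independently.

## §1 Completeness without Saturation

Let $I$ be an ideal over $\kappa$. "Almost all" means all outside a set in $I$, and $[A]$ is the class of $A$ modulo $I$. An *antichain* is a family of sets outside $I$ whose pairwise intersections lie in $I$. We write $\mathrm{sat}(I)$ for the least cardinal that is not the size of an antichain. When infinite, $\mathrm{sat}(I)$ is regular, and forcing with the quotient preserves all cardinals $\ge\mathrm{sat}(I)$.

Suppose that the quotient is complete. Distinct subfamilies of an antichain have distinct suprema, and the quotient has at most $2^\kappa$ elements. This gives Solovay's bound (see [KS: 1.1]):
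$$\mathrm{sat}(I)\le 2^\kappa. \tag{$*$}$$

We identify a generic filter for the quotient with an ultrafilter $U$ on $\mathcal P(\kappa)^V$. It contains the co-bounded sets. If a member of $U$ is written in $V$ as a union of fewer than $\kappa$ sets, then one of those sets is in $U$.

**1.1 Lemma.** *Suppose that $\mathcal P(\kappa)/I$ is complete and $\langle A_i\mid i\in J\rangle$ is an antichain.*

*(a) If $\mu<\kappa$ and $X_i\subseteq\mu$ for $i\in J$, there is a function $F$ such that, for each $i$, $F(\alpha)=X_i$ for almost all $\alpha\in A_i$.*

*(b) If $I$ is normal and $X_i\subseteq\kappa$ for $i\in J$, there is a function $F$ such that, for each $i$, $F(\alpha)=X_i\cap\alpha$ for almost all $\alpha\in A_i$.*

**Proof.** Choose $Y_\xi$ with $[Y_\xi]=\bigvee\{[A_i]\mid \xi\in X_i\}$. Then $[A_i]\le[Y_\xi]$ if $\xi\in X_i$, and $[A_i]\wedge[Y_\xi]=\mathbf 0$ otherwise. For (a), put $F(\alpha)=\{\xi<\mu\mid\alpha\in Y_\xi\}$ and use $\kappa$-completeness. For (b), put $F(\alpha)=\{\xi<\alpha\mid \alpha\in Y_\xi\}$ and use normality. ⊣

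**1.2 Proposition.** *If $2^{<\kappa}>\kappa$, every ideal over $\kappa$ with complete quotient is $\kappa^+$-saturated.*

**Proof.** Fix $\mu<\kappa$ with $2^\mu>\kappa$. Given an antichain of size $\kappa^+$, apply 1.1(a) to $\kappa^+$ distinct subsets of $\mu$. Each of them is in the range of $F$, whose domain is $\kappa$. This is impossible. ⊣

**1.3 Proposition.** *Suppose that $\kappa=\mu^+$, $\mathcal P(\kappa)/I$ is complete, and $I$ is not $\kappa^+$-saturated. Then $2^\mu=\kappa$ and $\mathrm{sat}(I)=2^\kappa>\kappa^+$. Moreover, the quotient forces that every ordinal below $(2^\kappa)^V$ has cardinality at most $|\mu|$.*

**Proof.** We have $2^\mu=\kappa$ by 1.2. Let $U$ be generic. In $V[U]$, consider the linear order $\mathcal L$ of the functions in ${}^\kappa\kappa\cap V$ modulo $U$.

Each point of $\mathcal L$ has at most $|\mu|$ predecessors. Indeed, given $g$, choose in $V$ injections $e_\alpha:g(\alpha)\to\mu$. If $f<g$ modulo $U$, then $e_\alpha(f(\alpha))$ is constant on a set in $U$, and this constant determines the class of $f$. Any subset of $\mathcal L$ of size $|\mu|^+$ is therefore cofinal, and so $|\mathcal L|\le|\mu|^+$ in $V[U]$.

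In $V$, enumerate the bounded subsets of $\kappa$ in type $\kappa$. For $X\subseteq\kappa$, let $f_X(\alpha)$ be the index of $X\cap\alpha$. Distinct sets give eventually different functions, so $(2^\kappa)^V$ injects into $\mathcal L$.

By $(*)$, $\mathrm{sat}(I)\le(2^\kappa)^V$. Thus both ordinals are cardinals of $V[U]$, both exceed $\mu$, and both are at most $(|\mu|^+)^{V[U]}$. Hence both equal $(|\mu|^+)^{V[U]}$. ⊣

Say that a family $\mathcal F$ of functions from $\kappa$ to $H_\kappa$ is *$I$-predictable* if there is a single function $\Phi$ such that, for each $f\in\mathcal F$,
$$f(\alpha)=\Phi(f\restriction\alpha)\quad\text{for almost all }\alpha.$$

**1.4 Lemma.** *Assume the hypotheses of 1.3, with $I$ normal. Then every family of fewer than $2^\kappa$ functions from $\kappa$ to $H_\kappa$ is $I$-predictable.*

**Proof.** We first treat sets. Let $\mathcal X\subseteq\mathcal P(\kappa)$ have size less than $2^\kappa$, with $\kappa\in\mathcal X$. By 1.3 there are names $\dot X_\xi$, for $\xi<\mu$, that are forced to list $\mathcal X\cap\dot U$. For each $\xi$, apply 1.1(b) to a maximal antichain deciding $\dot X_\xi$. This gives a function $F_\xi\in V$ such that, for every generic $U$,
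$$\{\alpha\mid F_\xi(\alpha)=\dot X_\xi^U\cap\alpha\}\in U.$$

Let $\Gamma_\alpha=\{F_\xi(\alpha)\mid\xi<\mu\}$, and for $X\in\mathcal X$ let $X'=\{\alpha\mid X\cap\alpha\in\Gamma_\alpha\}$. For generic $U$, we have $X'\in U$ iff $\{\alpha\mid X\cap\alpha=F_\xi(\alpha)\}\in U$ for some $\xi$. This holds iff $X=\dot X^U_\xi$ for some $\xi$, that is, iff $X\in U$. Hence $[X']=[X]$. So for each $X\in\mathcal X$ and almost all $\alpha$,
$$\alpha\in X\iff X\cap\alpha\in\Gamma_\alpha. \tag{$**$}$$

Now let $\mathcal F$ be the given family. Since $|H_\kappa|=2^\mu$, we can fix a bijection $c:H_\kappa\to\mathcal P(\mu)$. For a sequence $s$ of elements of $H_\kappa$ and $\eta<\mu$, put
$$X_{s,\eta}=\{\beta\in\mathrm{dom}(s)\mid\eta\in c(s(\beta))\}.$$
Obtain $(**)$ for the sets $X_{f,\eta}$ with $f\in\mathcal F$ and $\eta<\mu$. For $s$ of length $\alpha<\kappa$, define
$$\Phi(s)=c^{-1}\bigl(\{\eta<\mu\mid X_{s,\eta}\in\Gamma_\alpha\}\bigr).$$
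As $X_{f,\eta}\cap\alpha=X_{f\restriction\alpha,\eta}$ and $I$ is $\kappa$-complete, $\Phi$ predicts every $f\in\mathcal F$. ⊣

## §2 The Nonstationary Ideal

The next lemma adapts the Devlin–Shelah proof of the weak diamond [DS]. Their argument refutes a single predictor for all functions. We need to refute the weaker assertion that each family of size $\kappa^+$ has a predictor of its own. The argument survives because the predictor may be changed at each of its $\omega$ stages.

**2.1 Lemma.** *If $2^{<\kappa}=\kappa$, some family of at most $\kappa^+$ functions from $\kappa$ to $H_\kappa$ is not $\mathrm{NS}_\kappa$-predictable.*

**Proof.** Suppose that all such families are predictable. We define functions $f^i_n:\kappa\to H_\kappa$ and clubs $C^i_n$, for $i<\kappa^+$, by recursion on $n<\omega$.

Let the $f^i_0$ be pairwise distinct. Given $\{f^i_n\mid i<\kappa^+\}$, choose a predictor $\Phi_n$ for this family. Choose clubs $C^i_n$, with $C^i_n\subseteq C^i_{n-1}$ if $n>0$, such that
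$$f^i_n(\alpha)=\Phi_n(f^i_n\restriction\alpha)\quad\text{for all }\alpha\in C^i_n.$$
Then set
$$f^i_{n+1}(\alpha)=\langle\beta,\ f^i_0\restriction\beta,\ \dots,\ f^i_n\restriction\beta\rangle,\qquad\text{where }\beta=\min\bigl(C^i_n\setminus(\alpha+1)\bigr).$$

Let $D^i=\bigcap_nC^i_n$ and $\delta_i=\min D^i$. The sequence $\langle f^i_n\restriction\delta_i\mid n<\omega\rangle$ belongs to $H_\kappa$, which has size $\kappa$. Fix $i\ne k$ for which these sequences are equal, and let
$$E=\{\alpha\in D^i\cap D^k\mid f^i_n\restriction\alpha=f^k_n\restriction\alpha\text{ for all }n\}.$$
Then $E$ is nonempty and closed in $\kappa$. We show that it has no largest element.

Let $\alpha\in E$. Applying $\Phi_{n+1}$ gives $f^i_{n+1}(\alpha)=f^k_{n+1}(\alpha)$ for every $n$. Thus $C^i_n$ and $C^k_n$ have the same least element $\beta_n$ above $\alpha$, and $f^i_m\restriction\beta_n=f^k_m\restriction\beta_n$ for $m\le n$. The clubs decrease with $n$, so the $\beta_n$ are nondecreasing and their supremum lies in $D^i\cap D^k$. This supremum is a member of $E$ above $\alpha$.

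It follows that $E$ is unbounded. Hence $f^i_0=f^k_0$, a contradiction. ⊣

**Proof of Theorem A.** Saturation implies completeness by [ST]. Suppose that the quotient is complete and $\mathrm{NS}_\kappa$ is not $\kappa^+$-saturated. By 1.3, $2^{<\kappa}=\kappa$ and $\kappa^+<2^\kappa$. Now 1.4 contradicts 2.1. ⊣

For stationary $S$, let $\mathrm{NS}_\kappa|S=\{X\subseteq\kappa\mid X\cap S\in\mathrm{NS}_\kappa\}$. The case $\mu=\omega$ of the following shows that the two features of the Kanamori–Shelah example mentioned earlier are necessary.

**2.2 Corollary.** *Suppose that $\kappa=\mu^+$ and that $\mathrm{NS}_\kappa|S$ has a complete quotient but is not $\kappa^+$-saturated. Then $2^\mu=\kappa$, the set $\kappa\setminus S$ is stationary, and $T=\{\alpha\in S\mid\mathrm{cf}(\alpha)\ne\mathrm{cf}(\mu)\}$ is nonstationary.*

**Proof.** The first two assertions follow from 1.2 and Theorem A. Shelah [Sh2] proved that $2^\mu=\mu^+$ implies $\diamondsuit_T$ for every stationary $T\subseteq\mu^+$ avoiding cofinality $\mathrm{cf}(\mu)$. A $\diamondsuit_T$-sequence gives an antichain of $2^\kappa$ subsets of $T$, contrary to $(*)$. ⊣

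For uncountable $\mu$ this last argument gives a second proof of Theorem A. It gives nothing at $\omega_1$, where 1.4 and 2.1 are needed.

Theorem B comes from two opposing bounds on the saturation of a complete quotient.

**2.3 Proposition.** *If $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ is complete, it has no antichain of size $\mathfrak d_\kappa$.*

**Proof.** Suppose that $\langle A_i\mid i<\mathfrak d_\kappa\rangle$ is an antichain, and let $\langle C_i\mid i<\mathfrak d_\kappa\rangle$ be clubs forming a base for the club filter. Take $Y$ with $[Y]=\bigvee_i[A_i]$, and obtain $F$ from 1.1(b) with $X_i=C_i$. The set
$$B_i=\{\alpha\in Y\cap C_i\mid F(\alpha)=C_i\cap\alpha\}$$
contains almost all of $A_i$. Define
$$Z=\{\alpha\in Y\mid\text{there is no }\beta\in Y\cap F(\alpha)\text{ with }F(\beta)=F(\alpha)\cap\beta\}.$$
For $\alpha\in B_i$, the ordinals $\beta\in Y\cap F(\alpha)$ with $F(\beta)=F(\alpha)\cap\beta$ are exactly the members of $B_i\cap\alpha$. Therefore $Z\cap B_i=\{\min B_i\}$.

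Consequently $Z$ meets every $C_i$ and is stationary, while each $Z\cap A_i$ is nonstationary. So $[Y\setminus Z]$ is an upper bound of the $[A_i]$ strictly below $[Y]$, a contradiction. ⊣

The other bound follows the Gitik–Shelah proof of non-saturation [GS], with 1.1 replacing the disjoint refinement of an antichain of size $\kappa$.

**2.4 Proposition.** *If $\kappa>\omega_2$ and $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ is complete, it has an antichain of size $\mathfrak b_\kappa$.*

**Proof.** Let $S_\omega=\{\alpha<\kappa\mid\mathrm{cf}(\alpha)=\omega\}$. By a *ladder* on $\alpha$ we mean here a cofinal subset of $\alpha$ of order type $\omega$ whose members have cofinality greater than $\omega_1$. For $S\subseteq S_\omega$, a sequence $\langle c_\alpha\mid\alpha\in S\rangle$, and a club $C$, let
$$N(C)=\{\alpha\in S\mid c_\alpha\text{ is a ladder on }\alpha\text{ and }c_\alpha\setminus C\text{ is finite}\}.$$
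Shelah's club guessing theorem [GS: Proposition 3] says that every stationary $S\subseteq S_\omega$ carries a sequence for which every $N(C)$ is stationary. Call $S$ *good* if it carries a sequence for which every $S\setminus N(C)$ is nonstationary.

Assume that there is no antichain of size $\mathfrak b_\kappa$. We claim that every stationary $S\subseteq S_\omega$ has a good stationary subset. Fix a guessing sequence on $S$. If no $N(C)$ is good, we can recursively choose clubs $C_i$, for $i<\mathfrak b_\kappa$, decreasing modulo bounded sets, with each $N(C_i)\setminus N(C_{i+1})$ stationary. The definition of $\mathfrak b_\kappa$ allows us to pass limit stages. These differences form an antichain of size $\mathfrak b_\kappa$, which proves the claim.

Take a maximal antichain $\langle T_i\mid i\in J\rangle$ below $S_\omega$ consisting of good sets. Let $\langle c^i_\alpha\mid\alpha\in T_i\rangle$ be witnessing sequences, which we may assume consist of ladders. For fixed $n$, the stationary sets among
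$$A_{i,\gamma}=\{\alpha\in T_i\mid\text{the $n$th element }c^i_\alpha(n)\text{ of }c^i_\alpha\text{ is }\gamma\}$$
form an antichain. Apply 1.1(b), attaching $\{\gamma\}$ to $A_{i,\gamma}$, to get a function $F_n$. By Fodor's lemma, $F_n(\alpha)=\{c^i_\alpha(n)\}$ for almost all $\alpha\in T_i$. Put $c_\alpha=\bigcup_nF_n(\alpha)$. For each $i$ we have $c_\alpha=c^i_\alpha$ for almost all $\alpha\in T_i$. By maximality, $\langle c_\alpha\mid\alpha\in S_\omega\rangle$ witnesses that $S_\omega$ is good.

This is impossible by [GS: Lemma 3], whose proof we recall. Choose decreasing clubs $E_\xi$, for $\xi<\omega_1$, such that $E_{\xi+1}$ consists of limit points of $E_\xi$ and $E_{\xi+1}\cap S_\omega\subseteq N(E_\xi)$. Let $E=\bigcap_\xi E_\xi$ and $\delta=\min(E\cap S_\omega)$. Some $\beta\in c_\delta$ lies in uncountably many $E_\xi$, and hence is a limit point of all of them. Since $\mathrm{cf}(\beta)>\omega_1$, the set $E\cap\beta$ is club in $\beta$. It therefore meets $S_\omega$, contradicting the choice of $\delta$. ⊣

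**Proof of Theorem B.** By 2.3 and 2.4, $\mathfrak b_\kappa<\mathfrak d_\kappa$. Since $\mathfrak b_\kappa\ge\kappa^+$, 2.4 and 1.2 give $2^{<\kappa}=\kappa$. ⊣

These arguments leave the following open.

**2.5 Question.** Can $\mathcal P(\kappa)/\mathrm{NS}_\kappa$ be complete for a weakly inaccessible $\kappa$ with $\mathfrak b_\kappa<\mathfrak d_\kappa$?

## §3 A Complete Quotient over $\omega_2$

Assume that $V=L$ and $\lambda$ is remarkable. We use only the following instance of the embedding characterization of remarkability (see [GSc]): *for some $\kappa<\lambda$, some forcing extension contains an elementary embedding $V_{\kappa+1}\to V_{\lambda+1}$ with critical point $\kappa$.* Here and below, $V_\alpha$ is computed in the ground model.

Such an embedding sends $\kappa$ to $\lambda$ and fixes $V_\kappa$ pointwise. The usual reflection arguments show that $\kappa$ and $\lambda$ are inaccessible and that the Mahlo cardinals are stationary in both.

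We shall make $\kappa$ into $\omega_2$ and add $\lambda$ Cohen subsets to it. In a further extension we build an ultrafilter that decides these Cohen sets in any prescribed way. The outline follows Kunen's construction of a saturated ideal [Ku] and Magidor's refinement of it [M]; see also [F]. The additional tasks are to obtain the embedding without collapsing $\omega_1$, and to work with an ultrapower that may be ill-founded.

Let $\langle R_\alpha\mid\alpha\le\lambda\rangle$ be the revised countable support iteration whose $\alpha$th step is $\mathrm{Col}(\omega_1,\nu_\alpha)$ followed by Namba forcing. Here $\nu_\alpha$ is the maximum of $\omega_1$, $|\alpha|$, and the density of $R_\alpha$.

We use these results of Jensen [Je] (see also [FS]). Countably closed forcing is subcomplete, and so is Namba forcing under CH. Subcomplete forcing adds no reals. Subcompleteness is preserved by two-step iterations, and by revised countable support iterations of nontrivial steps each of which collapses the density of the preceding stage to $\omega_1$. Thus $R_\lambda$ adds no reals.

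Let $G_\lambda$ be generic, with initial segments $G_\alpha$. We record three facts.

(i) *For Mahlo $\xi\le\lambda$, $R_\xi$ is a $\xi$-c.c. direct limit of size $\xi$, and $V[G_\xi]$ satisfies CH and $\xi=\omega_2=\xi^{<\xi}$.* The earlier stages have size less than $\xi$, direct limits are taken at inaccessibles, and every ordinal below $\xi$ is collapsed to have size at most $\omega_1$.

(ii) *For Mahlo $\xi<\lambda$, every $\omega$-sequence from $\xi$ in $V[G_\lambda]$ belongs to $V[G_\xi]$.* Stage $\xi$ begins by collapsing $\xi$ to $\omega_1$ with countably closed forcing, and no reals are added afterwards.

(iii) *$(\kappa^+)^V$ has cofinality $\omega$ in $V[G_\lambda]$.* This ordinal is $\omega_2$ when the Namba forcing of stage $\kappa$ is applied.

**3.1 Lemma.** *In $V[G_\lambda]$ there is an elementary $e:V_{\kappa+1}\to V_{\lambda+1}$ with critical point $\kappa$.*

**Proof.** Write $(Z)_\xi=\{x\mid\langle\xi,x\rangle\in Z\}$. By (iii) and GCH in $V$, the model $V[G_\lambda]$ has a sequence $\langle Z_n\mid n<\omega\rangle$ from $V_{\kappa+1}$ with
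$$V_{\kappa+1}=\{(Z_n)_\xi\mid n<\omega,\ \xi<\kappa\}.$$
Consider the tree of finite sequences $\langle Z'_0,\dots,Z'_{n-1}\rangle$ from $V_{\lambda+1}$ such that
$$(V_{\lambda+1},\in,Z'_0,\dots,Z'_{n-1},\xi)_{\xi<\kappa}\equiv(V_{\kappa+1},\in,Z_0,\dots,Z_{n-1},\xi)_{\xi<\kappa}.$$
A further forcing extension contains an embedding as in our hypothesis, and the images of the $Z_n$ form an infinite branch. By absoluteness of well-foundedness, $V[G_\lambda]$ has an infinite branch $\langle Z'_n\mid n<\omega\rangle$. The map $e((Z_n)_\xi)=(Z'_n)_\xi$ is well defined and elementary. It fixes the ordinals below $\kappa$ and sends the largest ordinal $\kappa$ of its domain to $\lambda$. ⊣

We next arrange to absorb the Cohen subsets of $\kappa$. For $\eta\in\{\kappa,\lambda\}$ and Mahlo $\xi<\eta$, let $C_{\xi,\eta}$ be the poset, computed in $V[G_\xi]$, of partial functions of size less than $\xi$ from $\{\xi\}\times\eta\times\xi$ to $\xi$. In $V[G_\eta]$, let $A_\eta$ consist of all functions that are unions of countably many members of $\bigcup_\xi C_{\xi,\eta}$, ordered by reverse inclusion. Two conditions are compatible iff they agree on their common domain.

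**3.2 Lemma.**

*(a) In $V[G_\eta]$, $A_\eta$ is countably closed, $\eta$-c.c., and of size $\eta$.*

*(b) Identify $A_\kappa\times C_{\kappa,\lambda}$ with a subset of $A_\lambda$ by taking unions. Every maximal antichain of this product lying in $V[G_\kappa]$ is predense in $A_\lambda$.*

**Proof.** (a) Closure and size are immediate. For a condition $q$, write $q|\delta$ for its restriction to triples of ordinals below $\delta$. Suppose that $\langle q_\delta\mid\delta<\eta\rangle$ is given.

The ordinals $\delta<\eta$ that are Mahlo in $V$ remain stationary by (i), and have uncountable cofinality by (ii). For such $\delta$ and for $\xi<\delta$, each $p\in C_{\xi,\eta}$ has $p|\delta$ bounded below $\delta$, because $\delta$ is regular in $V[G_\xi]$. Hence $q_\delta|\delta=q_\delta|\gamma$ for some $\gamma<\delta$.

By Fodor's lemma we may fix $\gamma$ on a stationary set. By CH there are at most $\omega_1$ conditions of the form $q|\gamma$, so we may also fix $q_\delta|\delta$. Choose $\delta<\delta'$ in the resulting set with $q_\delta=q_\delta|\delta'$. Then $q_\delta$ and $q_{\delta'}$ are compatible.

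(b) The product is $\kappa^+$-c.c. in $V[G_\kappa]$. So, given the antichain, there is an $X\subseteq\lambda$ of size $\kappa$ in $V[G_\kappa]$ such that the domains of its members lie in
$$\Delta=\kappa^3\cup(\{\kappa\}\times X\times\kappa).$$
Let $q=\bigcup_np_n\in A_\lambda$, with each $p_n$ in some $C_{\xi,\lambda}$. Each $p_n\restriction\Delta$ lies either in some $C_{\xi,\kappa}$ or in the part of $C_{\kappa,\lambda}$ supported by $X$. These possibilities form a set of size $\kappa$ in $V[G_\kappa]$. By (ii), $\langle p_n\restriction\Delta\mid n<\omega\rangle\in V[G_\kappa]$, and so $q\restriction\Delta\in A_\kappa\times C_{\kappa,\lambda}$. A member of the antichain compatible with $q\restriction\Delta$ is compatible with $q$. ⊣

Put $P_\eta=R_\eta*\dot A_\eta$. By the chain condition we may regard $P_\eta$ as a subset of $V_\eta$, defined over $V_{\eta+1}$ by the same formula for $\eta=\kappa$ and $\eta=\lambda$. Thus $e(P_\kappa)=P_\lambda$. Let $K$ be $A_\lambda$-generic over $V[G_\lambda]$, and set
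$$V^*=V[G_\lambda][K],\qquad K_0=K\cap A_\kappa,\qquad W_0=V[G_\kappa][K_0].$$
By 3.2, $W_0$ is a $P_\kappa$-generic extension of $V$, and $K\cap C_{\kappa,\lambda}$ is generic over $W_0$. In $W_0$, let $Q$ be the poset of partial functions from $\lambda\times\kappa$ to $2$ of size less than $\kappa$.

**3.3 Lemma.** *$V^*$ contains a function $H:\lambda\times\kappa\to2$ that is $Q$-generic over $W_0$.*

**Proof.** This is the standard term forcing argument. In $V[G_\kappa]$, list the antichains of $A_\kappa$ as $\langle D_\zeta\mid\zeta<\kappa\rangle$. Regard members of $C_{\kappa,\lambda}$ as partial functions on $\lambda\times\kappa$. For such a $p$, define $\bar p\in Q$, with the same domain, by
$$\bar p(x)=1\iff K_0\cap D_{p(x)}\ne\emptyset.$$
It suffices to show that whenever $q\supseteq\bar p$ in $Q$, there is a $p'\supseteq p$ with $\overline{p'}\supseteq q$. For then $p\mapsto\bar p$ carries $K\cap C_{\kappa,\lambda}$ to a set generating a generic filter.

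By the $\kappa$-c.c., cover $\mathrm{dom}(q)$ by a set $d\in V[G_\kappa]$ of size less than $\kappa$. Let $\dot q$ be an $A_\kappa$-name for $q$. Working in $V[G_\kappa]$, extend $p$ to $p'$ with domain $d$ so that, for each new $x$, $D_{p'(x)}$ is an antichain maximal among the conditions forcing $\dot q(x)=1$. Then $\overline{p'}\supseteq q$. ⊣

Our model is $W=W_0[H]$. Since $Q$ is $\kappa$-closed and $\kappa^+$-c.c. in $W_0$, the model $W$ satisfies CH, $\kappa=\omega_2$, and $2^\kappa=\lambda$. For $\gamma<\lambda$ let
$$S_\gamma=\{\alpha<\kappa\mid H(\gamma,\alpha)=1\}.$$

**3.4 Lemma.** *In $V^*$, for every $z\subseteq\lambda$ there is a nonprincipal ultrafilter $U$ on $\mathcal P(\kappa)^W$, normal and $\kappa$-complete with respect to sequences in $W$, such that $S_\gamma\in U$ iff $\gamma\in z$.*

**Proof.** Form the extender ultrapower $j:V\to N$ derived from $e$. Its elements are classes $[f,a]$, where $f\in V$ has domain $V_\kappa$ and $a\in V_\lambda$, and
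$$[f,a]\in^N[g,b]\iff\langle a,b\rangle\in e\bigl(\{\langle u,v\rangle\mid f(u)\in g(v)\}\bigr).$$
Equality is defined in the same way. Łoś's theorem holds, so $j$ is elementary.

We identify the well-founded part of $N$ with its transitive collapse. For $f:V_\kappa\to V_\kappa$, the class $[f,a]$ collapses to $e(f)(a)$. Hence $j(V_\kappa)=V_\lambda$, $j$ extends $e$, and $[f,a]=j(f)(a)$ in general. Every subset of $V_\lambda$ in $N$ is a section of a set in the range of $e$, and so belongs to $V$.

Generic extensions of $N$ are understood as structures of names modulo forced equality. The forcing theorem and the usual criterion for lifting embeddings apply to these whether or not $N$ is well-founded. By the preceding paragraph, $G_\lambda*K$ is generic over $N$, and it includes the pointwise image of $G_\kappa*K_0$. So $j$ lifts to
$$j:W_0\to N_0=N[G_\lambda][K].$$
Every element of $N_0$ is $j(f)(a)$ for some $f\in W_0$ with domain $V_\kappa$ and some $a\in V_\lambda$. Since $P_\lambda$ is $\lambda$-c.c., every element of $H_\lambda^{V^*}$ has a name in $V_\lambda$ and therefore lies in $N_0$.

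We now build a generic filter for $j(Q)$. Identify each set of ordinals of $N_0$ with the set of its $N_0$-members. Conditions in $j(Q)$ then become partial functions from $j(\lambda)\times\lambda$ to $2$ of size less than $\lambda$ in $V^*$. Call $X\subseteq\lambda$ *small* if $X\in W_0$ and $|X|^{W_0}=\kappa$. We need two observations.

(1) *If $X$ is small, every partial function in $V^*$ from $j(X)\times\lambda$ to $2$ of size less than $\lambda$ is a condition in $j(Q)$.* Take a bijection $b:\kappa\to X$ in $W_0$. Pulling the function back along $j(b):\lambda\to j(X)$ gives an element of $H_\lambda^{V^*}\subseteq N_0$.

(2) *In $V^*$ there are at most $\lambda$ maximal antichains of $j(Q)$ belonging to $N_0$. Each of them consists of conditions with domain inside $j(X)\times\lambda$, for a single small $X$.* Such an antichain is $j(f)(a)$, where every value of $f$ is a maximal antichain of $Q$. By the $\kappa^+$-c.c. there are only $\lambda^\kappa=\lambda$ such functions $f$ in $W_0$, and for each of them one small set supports all its values.

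Define a partial function $m$ on $j(\lambda)\times\lambda$ by
$$m(j(\gamma),\alpha)=H(\gamma,\alpha)\ \text{ for }\alpha<\kappa,\qquad m(j(\gamma),\kappa)=\begin{cases}1&\text{if }\gamma\in z,\\0&\text{otherwise.}\end{cases}$$
List the antichains in (2) as $\langle\mathcal A_\iota\mid\iota<\lambda\rangle$, with associated small sets $X_\iota$. In $V^*$ we construct an increasing sequence $\langle p_\iota\mid\iota<\lambda\rangle$ of partial functions from $j(\lambda)\times\lambda$ to $2$, each of size less than $\lambda$ and compatible with $m$. They need not belong to $N_0$.

Start with $p_0=\emptyset$ and take unions at limits, using the regularity of $\lambda$ in $V^*$. Given $p_\iota$, let
$$r=(p_\iota\cup m)\restriction\bigl(j(X_\iota)\times\lambda\bigr).$$
The part of $m$ occurring here has domain $j[X_\iota]\times(\kappa+1)$, so $|r|<\lambda$. By (1), $r$ is a condition. Choose $s\in\mathcal A_\iota$ compatible with $r$ and put $p_{\iota+1}=p_\iota\cup s$. Because $\mathrm{dom}(s)\subseteq j(X_\iota)\times\lambda$, this is a function compatible with $m$.

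The conditions of $j(Q)$ contained in $\hat H=m\cup\bigcup_\iota p_\iota$ form an $N_0$-generic filter. If $q\in Q$ and $q\subseteq H$, then $|q|<\kappa$ in $W_0$ gives $j(q)=j[q]\subseteq m$. Thus $j$ lifts to $j:W\to N_0[\hat H]$. Let
$$U=\{S\in\mathcal P(\kappa)^W\mid\kappa\in j(S)\}.$$
Since $\kappa$ is the critical point of $j$ and lies in the well-founded part, $U$ is nonprincipal, and is normal and $\kappa$-complete over $W$. Finally, $S_\gamma\in U$ iff $\hat H(j(\gamma),\kappa)=1$ iff $\gamma\in z$. ⊣

**Proof of Theorem C.** The Boolean completion of $P_\lambda$ has size $\lambda^{<\lambda}=\lambda$. By the intermediate model theorem, $V^*=W[g]$, where $g$ is generic over $W$ for a quotient $\mathbb B$ of that completion. In $W$, $\mathbb B$ is a complete Boolean algebra of size at most $\lambda$. Restricting below a member of $g$, we may assume that $\mathbb B$ forces the statement of 3.4.

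Work in $W$ and list $\mathbb B$ as $\langle b_\gamma\mid\gamma<\lambda\rangle$. Let $\dot U$ name an ultrafilter as in 3.4 for the set $z=\{\gamma\mid b_\gamma\in\dot g\}$. The map
$$h:\mathcal P(\kappa)\to\mathbb B,\qquad h(S)=\|\check S\in\dot U\|,$$
is a Boolean homomorphism. It is onto, since $h(S_\gamma)=b_\gamma$. By the properties of $\dot U$, its kernel $I$ is a normal ideal over $\kappa=\omega_2$. Hence $\mathcal P(\omega_2)/I\cong\mathbb B$ is complete.

As a set-generic extension of $L$, the model $W$ has no inner model with a measurable cardinal. A precipitous ideal would yield one [JMMP], so $I$ is not precipitous. ⊣
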